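\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\ext}{ext}

\title[Gluing the adjoints of parabolic induction]{Gluing the adjoints of parabolic induction for pro-$p$-Iwahori Hecke algebras}
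\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In characteristic $p$, we describe the modules over a pro-$p$-Iwahori Hecke algebra, localized at the central element attached to a parabolic subgroup, as cubes of modules over the Hecke algebra of the Levi part.
The two adjoints of parabolic induction become the restrictions to opposite faces.
This determines the category of modules of finite length, and both adjoints on it, in terms of supersingular modules.
\end{abstract}
\maketitle

\section{Introduction}
Consider a connected reductive group $G$ over a non-archimedean local field $F$ of residue characteristic $p$, and its pro-$p$-Iwahori Hecke algebra $\cH$ over a commutative ring $C$ in which $p=0$.
A standard parabolic subgroup $P$ gives a subset $\Delta_P$ of the set $\Delta$ of simple roots, the Hecke algebra $\cH_P$ of its Levi part, and the parabolic induction $I_P$.
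This functor has a left adjoint $L_P$ and a right adjoint $R_P$.

When $C$ is an algebraically closed field, Abe showed that the simple $\cH$-modules are certain modules $I(P,\sigma,Q)$, where $\sigma$ is a simple supersingular $\cH_P$-module, $\Delta(\sigma)\subset\Delta$ is a subset determined by $\sigma$, and $\Delta_P\subset\Delta_Q\subset\Delta(\sigma)$ \cite{AbeClass}.
He then computed their images under the adjoints \cite[Theorem~5.20]{Abe}:
\begin{equation}\label{eq:Abe}
\begin{aligned}
L_R(I(P,\sigma,Q))&\simeq\begin{cases}I_R(P,\sigma,Q\cap R)&(P\subset R,\ \Delta(\sigma)\subset\Delta_Q\cup\Delta_R),\\0&(\text{otherwise}),\end{cases}\\
R_R(I(P,\sigma,Q))&\simeq\begin{cases}I_R(P,\sigma,Q)&(Q\subset R),\\0&(\text{otherwise}).\end{cases}
\end{aligned}
\end{equation}
Here $I_R(P,\sigma,Q)$ is the corresponding module over $\cH_R$.
Henniart and Vign\'eras extended both results to any field of characteristic $p$ \cite{HV}, and Abe used \eqref{eq:Abe} to reduce the extension groups between simple modules to the supersingular case \cite{AbeExt}.

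For a module $\pi$ of finite length, \eqref{eq:Abe} gives only the composition factors of $L_R(\pi)$ and $R_R(\pi)$.
Our aim is to determine the functors themselves, together with the category on which they act.

\subsection{Results}
We attach to $P$ a central element $z_P\in\cH$, and to each $\alpha\in\Delta\setminus\Delta_P$ an explicit central element $x_\alpha=1-\tau_\alpha\in\cH_P$.
The element $\tau_\alpha$ is an orbit sum of Bernstein basis elements for $-\alpha^\vee$ (subsections~\ref{subsec:center} and \ref{subsec:x}).
For $D\subset\Delta\setminus\Delta_P$, a \emph{cube over $\cH_P$ indexed by $D$} is a family of $\cH_P$-modules $(M_J)_{J\subset D}$ with homomorphisms
\[
u_\alpha\colon M_{J\cup\{\alpha\}}\to M_J,\qquad v_\alpha\colon M_J\to M_{J\cup\{\alpha\}}\qquad(\alpha\in D\setminus J),
\]
such that $u_\alpha v_\alpha$ and $v_\alpha u_\alpha$ are multiplication by $x_\alpha$, and maps with different indices commute.

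\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro1}
The category of $\cH[z_P^{-1}]$-modules is equivalent to the category of cubes over $\cH_P$ indexed by $\Delta\setminus\Delta_P$.
For every $R\supset P$, the functors $L_R$ and $R_R$ correspond to the restrictions to the faces
\[
\{J\mid J\subset\Delta_R\}\quad\text{and}\quad\{J\mid J\supset\Delta\setminus\Delta_R\},
\]
and $I_R$ corresponds to extending a cube by $u_\alpha=\id$, $v_\alpha=x_\alpha$ for $\alpha\notin\Delta_R$.
\end{thm}

There is no finiteness condition on the modules and no condition on $G$ or $p$.
Inverting a central element is no loss for the study of the adjoints, since $L_R$ and $R_R$ both factor through the category of $\cH[z_R^{-1}]$-modules (Lemma~\ref{lem:adjoints}).
For a maximal parabolic subgroup $P$, the theorem says that an $\cH[z_P^{-1}]$-module $\pi$ is the same thing as the pair $R_P(\pi)$, $L_P(\pi)$ with two maps between them whose composites are $x_\alpha$.

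Write $\Delta_P^\perp$ for the set of simple roots orthogonal to $\Delta_P$.

\begin{thm}[Theorem~\ref{thm:finite}]\label{thm:intro2}
Let $C$ be a field.
The category of $\cH$-modules of finite length is equivalent to the direct sum, over all $P$, of the categories of cubes indexed by $\Delta_P^\perp$ whose vertices are supersingular $\cH_P$-modules of finite length.
On the summand for $P$, the functors $L_R$ and $R_R$ vanish if $P\not\subset R$, and are the restrictions to two opposite faces if $P\subset R$.
\end{thm}

The supersingular modules are the input of this description; we prove nothing new about them.

Several ideas come from earlier work.
The factor $1-\tau_\alpha$ is the one in the change of weight theorem \cite{Herzig,AHHV}.
For Hecke modules it arises from the intertwining operators of \cite[Section~3]{AbeClass}.
It is also shown there that the standard module attached to a Weyl group element $w$ depends only on $\{\alpha\in\Delta\mid w(\alpha)>0\}$, which is the closest precursor of our indexing by subsets.
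The decomposition along Weyl chambers after localization is used in \cite[Section~3]{AbeComp}, and adapting the Bernstein basis to a character of the finite Hecke algebra goes back to \cite{Ollivier}.
Cutting a localized Hecke algebra by idempotents is familiar from Lusztig's reduction theorems \cite{Lusztig}.
In semisimple rank one, $\cH$ and its localizations are studied in \cite{OS,AS,Dupre}.

\subsection{Applications}
We use neither the classification of simple modules nor \eqref{eq:Abe}.
Both follow by listing the simple cubes (Corollary~\ref{cor:simple}).

Theorem~\ref{thm:intro1} gives an explicit matrix algebra over $\cH_P$ which is Morita equivalent to $\cH[z_P^{-1}]$.
It also shows that the kernel and cokernel of the natural map $R_P(\pi)\to L_P(\pi)$ are killed by $\prod_{\alpha\notin\Delta_P}x_\alpha$ for every $\cH[z_P^{-1}]$-module $\pi$ (Corollary~\ref{cor:Morita}).

Let $B$ be the minimal parabolic subgroup.
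For $G$ split, semisimple and simply connected, the Morita class of the Iwahori--Hecke algebra localized at $z_B$ depends only on $C$ and the rank of $G$ (Corollary~\ref{cor:Iwahori}).
The linear algebra that appears is the one describing perverse sheaves for a normal crossing divisor \cite{GGM}.

Finally, let $C$ be an algebraically closed field.
Consider the smooth representations of $G$ of finite length which are generated by their pro-$p$-Iwahori invariants and whose irreducible subquotients occur in principal series.
By the main theorem of \cite{AbeComp}, they form a category equivalent to that of finite-dimensional $\cH[z_B^{-1}]$-modules.
Hence they are classified by finite-dimensional cubes over the group algebra $\cH_B$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, states the results we quote, and defines the central elements.
In Section~\ref{sec:idempotents} we realize $L_P$ and $R_P$ by two idempotents of $\cH[z_P^{-1}]$, and show that they generate the unit ideal when $P$ is maximal.
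Their product is computed in Section~\ref{sec:product}.
The main theorems are proved in Section~\ref{sec:adjoint}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Pro-$p$-Iwahori Hecke algebra}
Our notation is that of \cite[Section~2]{Abe}, and statements of \cite{Abe} are numbered as in its arXiv version.
\emph{All modules are right modules, all parabolic subgroups are standard, and $p=0$ in $C$.}

Let $S$ be a maximal split torus, $Z$ its centralizer, $B\supset Z$ a minimal parabolic subgroup and $I(1)$ a compatible pro-$p$-Iwahori subgroup.
We have the roots $\Sigma\supset\Sigma^+\supset\Delta$ and the finite Weyl group $W_0$ with simple reflections $S_0$.
The group $W(1)=N_G(Z)/(Z\cap I(1))$ is an extension of $W=W_0\ltimes\Lambda=W_\aff\rtimes\Omega$ by a finite commutative group $Z_\kappa$ of order prime to $p$.
Let $S_\aff\subset W_\aff$ be the simple reflections, $\ell$ the length, $\Lambda(1)$ the inverse image of $\Lambda$, and $\nu\colon\Lambda(1)\to X_*(S)\otimes\R$ the translation homomorphism.
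We call $\lambda\in\Lambda(1)$ dominant if $\nu(\lambda)$ is, and write $w\cdot\lambda=w\lambda w^{-1}$.
We fix lifts $n_v\in W(1)$ of the elements $v\in W_0$ satisfying the braid relations.
Let $W_\aff(1)$ be the image in $W(1)$ of $N_G(Z)\cap G'$, where $G'$ is generated by the root subgroups.

The algebra $\cH$ has bases $\{T_w\}$ and $\{T_w^*\}$ indexed by $W(1)$, both multiplicative when lengths add.
They agree in length zero.
For a lift $n$ of an element of $S_\aff$ we have $T_n^*=T_n-c_n$ with $c_n\in C[Z_\kappa]$, and $T_nT_n^*=T_n^*T_n=0$.

Objects attached to the Levi part of $P$ carry a suffix or superscript $P$.
In particular $\cH_B=C[\Lambda(1)]$.
Let $w_P$ be the longest element of $W_{0,P}$ and $W_0^P$ the set of minimal representatives of $W_0/W_{0,P}$.
For $\alpha\in\Delta$, let $P_\alpha$ and $P^\alpha$ be the parabolic subgroups corresponding to $\{\alpha\}$ and $\Delta\setminus\{\alpha\}$.

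\subsection{Other bases}
The group $W(1)$ acts on the right, through $W_0$, on the set of spherical orientations.
Let $o_-$ and $o_+=o_-\cdot w_G$ be the anti-dominant and dominant ones.
Each spherical orientation $o$ gives a basis $\{E_o(w)\}$ of the Hecke algebra, defined over $\Z$.
The element $E_o(w)$ is obtained from a reduced expression of $w$ by replacing each simple reflection $n$ with $T_n$ or $T_n^*$.
With $q_w=\#(I(1)wI(1)/I(1))$, we have \cite[Theorem~5.25]{VigI}
\begin{equation}\label{eq:product}
E_o(w_1)E_{o\cdot w_1}(w_2)=(q_{w_1}q_{w_2}q_{w_1w_2}^{-1})^{1/2}E_o(w_1w_2).
\end{equation}
In $C$ the coefficient is $1$ if $\ell(w_1w_2)=\ell(w_1)+\ell(w_2)$, and $0$ otherwise.
For $v\in W_0$, $s\in S_0$ and dominant $\lambda$, we have \cite[Examples~5.30, 5.33]{VigI}
\begin{gather}
(E_{o_-\cdot v}(n_s),E_{o_+\cdot v}(n_s))=\begin{cases}(T_{n_s},T^*_{n_s})&(vs>v),\\(T^*_{n_s},T_{n_s})&(vs<v),\end{cases}\label{eq:Es}\\
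E_{o_-}(n_v)=T_{n_v},\quad E_{o_+}(n_v)=T_{n_v}^*,\quad E_{o_-}(\lambda)=T_\lambda^*,\quad E_{o_+}(\lambda)=T_\lambda.\label{eq:Elambda}
\end{gather}
Combining \eqref{eq:product} with the length formulas \cite[Lemmas~2.11, 2.17]{Abe} gives the following.

\begin{lem}\label{lem:length}
Let $\lambda,\mu\in\Lambda(1)$ and $v\in W_0$.
\begin{enumerate}
\item $E_o(\lambda)E_o(\mu)$ is $E_o(\lambda\mu)$ if $\nu(\lambda)$ and $\nu(\mu)$ lie in a common closed Weyl chamber, and is $0$ otherwise.
\item If some $\beta\in\Sigma^+$ satisfies $v^{-1}(\beta)<0$ and $\langle\beta,\nu(\lambda)\rangle>0$, then $E_o(\lambda)E_o(n_v)=0$.
\item If $\beta\in\Delta$ and $\langle\beta,\nu(\mu)\rangle<0$, then $E_o(\mu)\in E_o(n_{s_\beta})\cH$.
\end{enumerate}
\end{lem}

\subsection{Parabolic induction}
An element $n_v\mu\in W_P(1)$ is \emph{$P$-negative} if $\langle\beta,\nu(\mu)\rangle\ge0$ for all $\beta\in\Sigma^+\setminus\Sigma_P^+$.
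The $T^P_w$ with $w$ $P$-negative span a subalgebra $\cH_P^-$ of $\cH_P$.
There are algebra homomorphisms $j_P^-,j_P^{-*}\colon\cH_P^-\to\cH$ given by $j_P^-(T_w^P)=T_w$ and $j_P^{-*}(T_w^{P*})=T_w^*$.
For an $\cH_P$-module $\sigma$, put
\[
I_P(\sigma)=\Hom_{(\cH_P^-,j_P^{-*})}(\cH,\sigma),\qquad I'_P(\sigma)=\Hom_{(\cH_P^-,j_P^-)}(\cH,\sigma).
\]
We quote the following facts, which hold over any coefficient ring.
Parts (1) and (2) are \cite[Lemma~2.4, Proposition~2.5, Lemma~2.6]{Abe}, see also \cite{VigV}.
Part (3) is \cite[Propositions~2.9, 4.11]{Abe}, and (4) is \cite[Corollary~4.19, Proposition~4.20]{Abe}.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item There is $\lambda\in\Lambda(1)$, central in $W_P(1)$, with $\langle\beta,\nu(\lambda)\rangle>0$ for all $\beta\in\Sigma^+\setminus\Sigma_P^+$.
For any such $\lambda$ we have $\ell_P(\lambda)=0$, the element $T^P_\lambda$ is central in $\cH_P$, and $\cH_P=\cH_P^-[(T_\lambda^P)^{-1}]$.
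\item For $v\in W_{0,P}$ and $P$-negative $w$,
\[
j_P^{-*}(E^P_{o_{-,P}\cdot v}(w))=E_{o_-\cdot v}(w),\qquad j_P^-(E^P_{o_{+,P}\cdot v}(w))=E_{o_+\cdot v}(w).
\]
\item Evaluation at $(T_{n_v})_{v\in W_0^P}$, or at $(T^*_{n_v})_{v\in W_0^P}$, is a bijection from $I_P(\sigma)$ onto $\bigoplus_{v\in W_0^P}\sigma$. The same holds for $I'_P(\sigma)$.
\item For $m\in\sigma$, let $\varphi_m\in I_P(\sigma)$ take the value $m$ at $1$ and vanish at $T^*_{n_v}$ for $v\in W_0^P\setminus\{1\}$.
Then $m\otimes X\mapsto\varphi_mX$ is an isomorphism $\sigma\otimes_{(\cH_P^-,j_P^-)}\cH\to I_P(\sigma)$.
The same holds with $I'_P$, $T_{n_v}$, $j_P^{-*}$ in place of $I_P$, $T^*_{n_v}$, $j_P^-$.
\end{enumerate}
\end{prop}

\subsection{The center}\label{subsec:center}
For a $W(1)$-conjugacy class $\cO\subset\Lambda(1)$, the sum $z_\cO=\sum_{\mu\in\cO}E_o(\mu)$ is independent of $o$.
Over any coefficient ring these sums form a basis of the center $\cZ$ of $\cH$ \cite[Theorem~1.2]{VigII}.
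For $P\subset Q$, define a linear map between centers by
\[
\cS_P^Q\colon\cZ_Q\to\cZ_P,\qquad z^Q_\cO\mapsto\sum_\mu E_o^P(\mu),
\]
where $\mu$ runs over the elements of $\cO$ with $\langle\beta,\nu(\mu)\rangle\ge0$ for all $\beta\in\Sigma_Q^+\setminus\Sigma_P^+$.
We omit the superscript when $Q=G$.
These maps are transitive.
The map $\cS_B^Q$ keeps the terms which are dominant for $\Delta_Q$.
It is injective because every class has such a term, and it is multiplicative by Lemma~\ref{lem:length}~(1).
By transitivity, \emph{every $\cS_P^Q$ is an injective algebra homomorphism}.

For each $\alpha\in\Delta$ fix an element $\lambda_\alpha$ as in Proposition~\ref{prop:known}~(1) for $P^\alpha$.
Let $z^P_\alpha\in\cZ_P$ be the sum attached to its $W_P(1)$-class, and put $z_\alpha=z_\alpha^G$.
Then $\cS_B^P(z_\alpha^P)=T^B_{\lambda_\alpha}$, so $\cS_P^Q(z_\alpha^Q)=z_\alpha^P$.
If $\alpha\notin\Delta_P$, then $z_\alpha^P=T^P_{\lambda_\alpha}$ is a unit.
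Put
\[
\lambda_P^Q=\prod_{\alpha\in\Delta_Q\setminus\Delta_P}\lambda_\alpha,\qquad z_P^Q=\prod_{\alpha\in\Delta_Q\setminus\Delta_P}z_\alpha^Q,
\]
and $\lambda_P=\lambda_P^G$, $z_P=z_P^G$.
The element $\lambda_P$ satisfies the conditions of Proposition~\ref{prop:known}~(1).
Comparing images under $\cS_B$, we find
\begin{equation}\label{eq:zP}
z_P=\sum_{v\in W_0^P}E_o(n_v\cdot\lambda_P),\qquad \cS_Q(z_P)=z_P^QT^Q_{\lambda_Q}\quad(Q\supset P).
\end{equation}
The ring $\cH[z_P^{-1}]$ does not depend on the choices.
Indeed, if $\lambda'_\alpha$ is another choice, then so is $\lambda_\alpha^N(\lambda'_\alpha)^{-1}$ for large $N$, and hence $z'_\alpha$ divides $z_\alpha^N$.

\subsection{The elements $x_\alpha$}\label{subsec:x}
For $\alpha\in\Delta$, let $G'_\alpha$ be the group generated by the root subgroups for $\pm\alpha$, and let $\Lambda_\alpha(1)$ be the image of $Z\cap G'_\alpha$ in $\Lambda(1)$.
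Put $Y_\alpha=\Lambda_\alpha(1)\cap Z_\kappa$.
The group $\Lambda_\alpha(1)/Y_\alpha$ is infinite cyclic and $\nu$ embeds it in $\R\alpha^\vee$ \cite[III.16]{AHHV}.
Let $a_\alpha\in\Lambda_\alpha(1)$ lift the generator with $\langle\alpha,\nu(a_\alpha)\rangle>0$.

\begin{defn}
For $\alpha\notin\Delta_P$, let $\cO_\alpha^P$ be the set of $W_P(1)$-conjugates of elements of $a_\alpha^{-1}Y_\alpha$.
Define elements of $\cZ_P$ by
\[
\tau_\alpha^P=(\#Y_\alpha)^{-1}\sum_{\mu\in\cO_\alpha^P}E_o^P(\mu),\qquad x_\alpha^P=1-\tau_\alpha^P.
\]
We drop the superscript when $P$ is clear, and put $x_K=\prod_{\alpha\in K}x_\alpha$.
\end{defn}

\begin{lem}\label{lem:x}
Let $\alpha\in\Delta\setminus\Delta_P$.
\begin{enumerate}
\item If $P\subset Q$ and $\alpha\notin\Delta_Q$, then $\cS_P^Q(x_\alpha^Q)=x_\alpha^P$.
\item If $\alpha\in\Delta_P^\perp$, then $\tau_\alpha^P=(\#Y_\alpha)^{-1}\sum_{\mu\in a_\alpha^{-1}Y_\alpha}T_\mu^P$.
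Otherwise $\tau_\alpha^P$ is a linear combination of elements $z_\cO^P$ with $\ell_P(\cO)>0$.
\item Multiplication by $x_\alpha$ is injective on $\cH_P$, and on $\cH_P/x_K\cH_P$ for every $K\subset\Delta\setminus\Delta_P$ not containing $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $W(1)$ which fixes $\alpha^\vee$ normalizes $G'_\alpha$, and so preserves the coset $a_\alpha^{-1}Y_\alpha$.
The vector $-\alpha^\vee$ is dominant for $\Delta_P$.
Hence the elements of $\cO_\alpha^P$ which are dominant for $\Delta_P$ are exactly those of $a_\alpha^{-1}Y_\alpha$.
Thus $\cS_B^P(\tau_\alpha^P)=\tau_\alpha^B$, and (1) follows from the injectivity of $\cS_B^P$.
We also get (2), because $\ell_P(\mu)=0$ if and only if $\nu(\mu)$ is orthogonal to $\Delta_P$.

For (3), take a linear form $\omega$ on $X_*(S)\otimes\R$ which vanishes on $\beta^\vee$ for $\beta\in\Delta\setminus\{\alpha\}$ but not on $\alpha^\vee$.
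It is $W_{0,P}$-invariant, so $n_v\mu\mapsto\omega(\nu(\mu))$ is a homomorphism $W_P(1)\to\R$.
This homomorphism kills $Z_\kappa$ and the lifts of reflections.
Therefore it defines a grading of $\cH_P$ in which each $E^P_o(w)$ is homogeneous of the degree of $w$.
The element $x_K$ has degree zero and $\tau_\alpha$ is homogeneous of non-zero degree.
Hence both modules in (3) are graded, and $1-\tau_\alpha$ is injective on every graded module.
\end{proof}

\section{Two idempotents}\label{sec:idempotents}
In this section we fix $P$ and write $\lambda=\lambda_P$, $z=z_P$ and $\tH=\cH[z^{-1}]$.

\subsection{Idempotents and adjoint functors}
Distinct vectors of one $W_0$-orbit never share a closed chamber.
By Lemma~\ref{lem:length}~(1) and \eqref{eq:zP}, we have
\[
E_o(n_v\cdot\lambda)z=E_o(n_v\cdot\lambda)^2,
\]
and for fixed $o$ the elements $E_o(n_v\cdot\lambda)z^{-1}$, $v\in W_0^P$, are orthogonal idempotents of $\tH$ with sum $1$.
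Put $e_{P,o}=E_o(\lambda)z^{-1}$ and
\[
e=e_P=e_{P,o_-}=T_\lambda^*z^{-1},\qquad f=f_P=e_{P,o_+}=T_\lambda z^{-1}.
\]
Since $E_o^P(\lambda)=T_\lambda^P$ for all $o$, Proposition~\ref{prop:known}~(2) gives
\begin{equation}\label{eq:eP}
e_{P,o_-\cdot v}=e_P,\qquad e_{P,o_+\cdot v}=f_P\qquad(v\in W_{0,P}).
\end{equation}
The idempotent $e$ commutes with $j_P^{-*}(\cH_P^-)$, and $h\mapsto j_P^{-*}(h)e$ sends $T^P_\lambda$ to the unit $ze$ of $e\tH e$.
This map therefore extends to $\cH_P$, and so does $h\mapsto j_P^-(h)f$.
We denote the resulting algebra homomorphisms by
\[
\rho=\rho_P\colon\cH_P\to e\tH e,\qquad\rho'=\rho'_P\colon\cH_P\to f\tH f.
\]
They make $\pi e$ and $\pi f$ into $\cH_P$-modules for every $\tH$-module $\pi$.

\begin{lem}\label{lem:adjoints}
\begin{enumerate}
\item For $y\in\cZ$ we have $ye=\rho(\cS_P(y))$ and $yf=\rho'(\cS_P(y))$.
\item For every $\cH$-module $\pi$, there are natural isomorphisms
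\[
L_P(\pi)\simeq\pi[z^{-1}]e,\qquad R_P(\pi)\simeq\Hom_\cH(\tH,\pi)f.
\]
In particular, these are $\pi e$ and $\pi f$ if $z$ is invertible on $\pi$, and both are zero if $z$ is nilpotent on $\pi$.
\item We have $I_P(\sigma)=\Hom_{\cH_P}(\tH e,\sigma)$ and $I'_P(\sigma)=\Hom_{\cH_P}(\tH f,\sigma)$.
An element $y\in\cZ$ acts on them through the action of $\cS_P(y)$ on $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:length}~(1), $E_o(\mu)E_o(\lambda)=0$ unless $\mu$ is $P$-negative.
Taking $o=o_\mp$ and using Proposition~\ref{prop:known}~(2), we get (1).

The module $L_P(\pi)=\pi\otimes_{(\cH_P^-,j_P^{-*})}\cH_P$ is obtained from $\pi$ by inverting the operator $T_\lambda^*$.
As $T_\lambda^*z=(T_\lambda^*)^2$, the element $z$ acts invertibly on it, so we may first replace $\pi$ with $\pi[z^{-1}]$.
There $T_\lambda^*=ze$ is bijective on the image of $e$ and zero on its kernel.
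Hence $L_P(\pi)\simeq\pi[z^{-1}]e$.
In the same way $\pi\otimes_{(\cH_P^-,j_P^-)}\cH_P\simeq\pi[z^{-1}]f$.
The case $\pi=\cH$, together with (1), gives (3).

By (3) and \eqref{eq:zP}, each $I_P(\sigma)$ is an $\tH$-module.
So $R_P(\pi)\simeq R_P(\Hom_\cH(\tH,\pi))$, and we may assume that $\pi$ is an $\tH$-module.
By Proposition~\ref{prop:known}~(4), $R_P(\pi)=\Hom_{(\cH_P^-,j_P^-)}(\cH_P,\pi)$.
This is the inverse limit of $\pi$ along $T_\lambda=zf$, which is $\pi f$.
\end{proof}

\begin{prop}\label{prop:corners}
The maps $\rho$ and $\rho'$ are isomorphisms.
The right $\cH_P$-modules $f\tH e$ and $e\tH f$ are free of rank one on $fe$ and $ef$, and
\begin{equation}\label{eq:intertwine}
\rho'(h)fe=fe\rho(h),\qquad\rho(h)ef=ef\rho'(h)\qquad(h\in\cH_P).
\end{equation}
There is a unique $\theta_P\in\cZ_P$ such that $efe=\rho(\theta_P)$ and $fef=\rho'(\theta_P)$.
\end{prop}
\begin{proof}
Proposition~\ref{prop:known}~(3) holds for every $\sigma$.
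By Lemma~\ref{lem:adjoints}~(3) it says that $\{T_{n_v}e\}$ and $\{T^*_{n_v}e\}$, with $v\in W_0^P$, are both bases of the right $\cH_P$-module $\tH e$.
For $v\notin W_{0,P}$ there is $\beta\in\Sigma^+\setminus\Sigma_P^+$ with $v^{-1}(\beta)<0$.
Then Lemma~\ref{lem:length}~(2) and \eqref{eq:Elambda} give
\begin{equation}\label{eq:kill}
eT_{n_v}=0,\qquad fT^*_{n_v}=0\qquad(v\in W_0\setminus W_{0,P}).
\end{equation}
Hence $e\tH e=\rho(\cH_P)$ and $f\tH e=fe\rho(\cH_P)$.
Since $e$ is a member of a basis, $\rho$ is injective.

Apply Proposition~\ref{prop:known}~(4) to $\sigma=\cH_P$ and $m=1$.
We obtain a right $\cH_P$-linear map $\varphi\colon\tH e\to\cH_P$ with $\varphi(e)=1$ and
\[
\varphi(j_P^-(h)X)=h\varphi(X)\qquad(h\in\cH_P^-,\ X\in\tH e).
\]
We also have $\varphi(zX)=\varphi(X)T_\lambda^P=\varphi(T_\lambda X)$.
Thus $\varphi(fX)=\varphi(X)$, and $\varphi(\rho'(h)X)=h\varphi(X)$ for all $h\in\cH_P$.
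As $\varphi(fe\rho(h))=h$, the map $\varphi$ is a bijection $f\tH e\to\cH_P$.
The two sides of the first identity in \eqref{eq:intertwine} have the same image $h$, so they are equal.
The assertions about $\rho'$ and $ef$ are proved in the same way, using $I'_P$.

By \eqref{eq:intertwine}, $efe=(ef)(fe)$ commutes with $\rho(\cH_P)$, so it equals $\rho(\theta_P)$ for some $\theta_P\in\cZ_P$.
If $fef=\rho'(h)$, then $fe\rho(h)=fefe=fe\rho(\theta_P)$, and so $h=\theta_P$.
\end{proof}

\subsection{Transitivity}
Let $Q\supset P$.
By Lemma~\ref{lem:adjoints}~(1) and \eqref{eq:zP}, the maps $\rho_Q$ and $\rho'_Q$ extend to homomorphisms from $\cH_Q[(z_P^Q)^{-1}]$ to $e_Q\tH e_Q$ and $f_Q\tH f_Q$.
The identities \eqref{eq:intertwine} for $Q$ hold for these extensions.

\begin{lem}\label{lem:trans}
For $v\in W_{0,Q}$ we have
\[
\rho_Q(e^Q_{P,o_{-,Q}\cdot v})=e_{P,o_-\cdot v},\qquad\rho'_Q(e^Q_{P,o_{+,Q}\cdot v})=e_{P,o_+\cdot v}.
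\]
Moreover $\rho_Q\circ\rho_P^Q=\rho_P$ and $\rho'_Q\circ\rho_P^{\prime Q}=\rho'_P$.
\end{lem}
\begin{proof}
Put $o=o_-\cdot v$.
By \eqref{eq:zP}, $e^Q_{P,o_{-,Q}\cdot v}=E^Q_{o_{-,Q}\cdot v}(\lambda_P)\cS_Q(z_P)^{-1}$.
Its image under $\rho_Q$ is $e_{P,o}e_Q$ by Proposition~\ref{prop:known}~(2).
Now $e_Q=e_{Q,o}$ by \eqref{eq:eP}, and $e_{P,o}e_{Q,o}=e_{P,o}$ because $E_o(\lambda_P)=E_o(\lambda_P^Q)E_o(\lambda_Q)$.
This proves the first formula.
It follows that $\rho_Q\circ\rho_P^Q$ sends $T_w^{P*}$ to $T_w^*e_P$ for every $P$-negative $w$, so this map is $\rho_P$.
The argument for $\rho'$ is the same.
\end{proof}

\subsection{Maximal parabolic subgroups}
\begin{lem}\label{lem:eigen}
Let $m$ be an element of an $\tH$-module and $o$ a spherical orientation.
If $mE_o(n_s)=0$ for all $s\in S_0$, then $me_{P,o}=m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:length}~(3), $mE_o(\mu)=0$ for every non-dominant $\mu$.
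The only dominant term of $z$ in \eqref{eq:zP} is $E_o(\lambda)$.
Hence $mz=mE_o(\lambda)$.
\end{proof}

\begin{prop}\label{prop:full}
If $P=P^\alpha$, then $\tH e\tH+\tH f\tH=\tH$.
\end{prop}
\begin{proof}
It suffices to show that $\pi e\ne0$ or $\pi f\ne0$ for every non-zero $\tH$-module $\pi$.
Take $0\ne m_0\in\pi$, and take $w\in W_0$ of maximal length such that $m=m_0T_{n_w}$ is non-zero.
Put $\Theta=\{s\in S_0\mid ws<w\}$.
For $s\notin\Theta$ we have $mT_{n_s}=0$ by maximality.
For $s\in\Theta$ we have $mT^*_{n_s}=0$, since $T_{n_s}T_{n_s}^*=0$.

If $s_\alpha\notin\Theta$, let $v$ be the longest element of the group generated by $\Theta$, and put $o=o_-\cdot v$.
If $s_\alpha\in\Theta$, let $v$ be the longest element of the group generated by $S_0\setminus\Theta$, and put $o=o_+\cdot v$.
In both cases \eqref{eq:Es} shows that $E_o(n_s)$ is $T^*_{n_s}$ for $s\in\Theta$ and $T_{n_s}$ for $s\notin\Theta$.
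So $me_{P,o}=m$ by Lemma~\ref{lem:eigen}.
In both cases $v\in W_{0,P}$, so $e_{P,o}$ is $e$ or $f$ by \eqref{eq:eP}.
\end{proof}

\section{The product of the idempotents}\label{sec:product}
This section is devoted to the following computation.

\begin{prop}\label{prop:theta}
If $P=P^\alpha$, then $\theta_P=x_\alpha^P$.
\end{prop}

We first treat semisimple rank one.
The general case is then reduced to it by a comparison of orientations.

\subsection{Rank one}
Assume in this subsection that $\Delta=\{\alpha\}$, so that $P=B$ and $S_\aff=\{s,s'\}$ with $s=s_\alpha$.
We recall the form of the quadratic relations from \cite[4.2]{VigI}; see also \cite[2.4]{AbeClass}.
There are a lift $n\in W_\aff(1)$ of $s$ and a subgroup $Y_s\subset Y_\alpha$ with the following properties.
The group $Y_s$ contains $n^2$ and the commutators of $n$ with $Z_\kappa$.
Over $\Z$, the element $c_n$ lies in $\Z[Y_s]$, and
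\[
c_n\equiv-(\#Y_s)^{-1}\sum_{t\in Y_s}T_t\pmod p.
\]
Let $n'$ and $Y_{s'}$ be the corresponding objects for $s'$, and put $a=n'n$.
The image of $a$ generates $\Lambda\cap W_\aff$, and $\langle\alpha,\nu(a)\rangle>0$ because $\ell(an)<\ell(a)$.
Thus $a\in a_\alpha Y_\alpha$.

\begin{lem}\label{lem:Y}
We have $Y_sY_{s'}=Y_\alpha$.
Hence $c_{n'}c_n=(\#Y_\alpha)^{-1}\sum_{t\in Y_\alpha}T_t$ in $\cH$.
\end{lem}
\begin{proof}
Put $Y=Y_sY_{s'}$, and let $\Gamma\subset W(1)$ be generated by $Y$, $n$ and $n'$.
Then $Y$ is normal in $\Gamma$.
The group $\Gamma/Y$ is generated by two involutions and maps onto the infinite dihedral group $W_\aff$, so $\Gamma\cap Z_\kappa=Y$.

By the braid and quadratic relations, the $T_w$ with $w\in\Gamma$ span a subring of the Hecke algebra over $\Z$.
Therefore $I(1)\Gamma I(1)$ is a subgroup of $G$.
It contains $I(1)$ and a lift of $a$.
Each of the root subgroups for $\pm\alpha$ is the union of the conjugates, under powers of this lift, of its intersection with $I(1)$.
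So $I(1)\Gamma I(1)\supset G'$, and the Bruhat decomposition gives $W_\aff(1)\subset\Gamma$.
Hence $Y_\alpha\subset\Gamma\cap Z_\kappa=Y$.
\end{proof}

\begin{lem}\label{lem:rankone}
Proposition~\ref{prop:theta} holds when $\Delta=\{\alpha\}$.
\end{lem}
\begin{proof}
Write $e=e_B$, $f=f_B$, $\rho=\rho_B$ and $\rho'=\rho'_B$.
We compute $eT_ae$ in two ways.
Since $a$ is dominant and regular, $T_a=T_af=\rho'(T_a^B)$ by Lemma~\ref{lem:length}~(1).
So \eqref{eq:intertwine} gives
\[
eT_ae=ef\rho'(T_a^B)fe=efe\,\rho(T_a^B)=\rho(\theta_BT_a^B).
\]

On the other hand, $e$ commutes with $C[Z_\kappa]$, and $eT_n=0$ by \eqref{eq:kill}.
We have $\ell(n\lambda_B)>\ell(\lambda_B)>0$, so a reduced expression of $\lambda_B$ begins with $n'$.
Therefore $T^*_{\lambda_B}\in T^*_{n'}\cH$.
This gives $T_{n'}e=0$, that is, $T_{n'}^*e=-c_{n'}e$.
Hence
\begin{align*}
eT_ae&=e(T^*_{n'}+c_{n'})T_ne=eT_{n'}^*T_ne\\
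&=eT^*_{n'}T_n^*e+eT^*_{n'}ec_n=\rho(T_a^B-c_{n'}c_n).
\end{align*}
As $\rho$ is injective, $\theta_B=1-c_{n'}c_nT^B_{a^{-1}}$.
This is $x_\alpha^B$ by Lemma~\ref{lem:Y}.
\end{proof}

\subsection{Change of orientation}
Now $G$ is arbitrary.
The conjugation action of $W(1)$ on the center of $\Lambda(1)$ factors through $W_0$.
The next lemma is a form of the Bernstein relations.

\begin{lem}\label{lem:adjacent}
Let $v\in W_0$ and $s\in S_0$ satisfy $sv>v$, and put $t=v^{-1}sv$.
For $\mu$ in the center of $\Lambda(1)$,
\[
E_{o_-\cdot v}(\mu)+E_{o_-\cdot v}(t\cdot\mu)=E_{o_-\cdot sv}(\mu)+E_{o_-\cdot sv}(t\cdot\mu).
\]
\end{lem}
\begin{proof}
The identity makes sense over $\Z$, so we may prove it in the Hecke algebra with real coefficients.
There every $T_w$ and $T_w^*$ is invertible.

The function $\mu\mapsto q_\mu$ is $W_0$-invariant.
Indeed, if $\beta\in\Delta$ and $\langle\beta,\nu(\mu)\rangle\ge0$, then lengths add on both sides of $n_{s_\beta}\mu=(s_\beta\cdot\mu)n_{s_\beta}$.
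Hence \eqref{eq:product} gives
\[
E_{o_-\cdot y}(\mu)=T_{n_y}^{-1}E_{o_-}(y\cdot\mu)T_{n_y}\qquad(y\in W_0).
\]
Put $\mu'=v\cdot\mu$ and $X=E_{o_-}(\mu')+E_{o_-}(s\cdot\mu')$.
The two sides of the lemma are $T_{n_v}^{-1}XT_{n_v}$ and $T_{n_v}^{-1}T_{n_s}^{-1}XT_{n_s}T_{n_v}$.
So it suffices to show that $X$ commutes with $T_{n_s}$.

Write $s=s_\beta$ and $R=P_\beta$.
Choose a positive power $\lambda_0$ of $\lambda_R$ such that $\mu'\lambda_0$ is $R$-negative.
The sets $\{\lambda_0\}$ and $\{\mu'\lambda_0,(s\cdot\mu')\lambda_0\}$ are conjugacy classes of $W_R(1)$, so their sums are central in the Hecke algebra of the Levi part of $R$.
Applying $j_R^{-*}$, we see that $E_{o_-}(\lambda_0)$ and
\[
X'=E_{o_-}(\mu'\lambda_0)+E_{o_-}((s\cdot\mu')\lambda_0)
\]
commute with $T_{n_s}$.
By \eqref{eq:product} and the invariance of $q_\mu$, the product $XE_{o_-}(\lambda_0)$ is a scalar multiple of $X'$.
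Since $E_{o_-}(\lambda_0)=T^*_{\lambda_0}$ is invertible, $X$ commutes with $T_{n_s}$.
\end{proof}

For $v\in W_0$, put $\varepsilon_v=e_{B,o_-\cdot v}\in\cH[z_B^{-1}]$.
Thus $\varepsilon_1=e_B$.

\begin{lem}\label{lem:gallery}
Let $v\in W_0$, and assume that $s$ is the only element of $S_0$ with $vs<v$.
Then $\varepsilon_1\varepsilon_v=\varepsilon_1\varepsilon_s$.
\end{lem}
\begin{proof}
By \eqref{eq:Es}, $E_{o_-\cdot v}(n_{s'})=E_{o_-\cdot s}(n_{s'})$ for every $s'\in S_0$.
By Lemma~\ref{lem:length}~(2), $\varepsilon_sE_{o_-\cdot s}(n_{s'})=0$ for every $s'\in S_0$.
Lemma~\ref{lem:eigen}, applied to $m=\varepsilon_s$ and $o=o_-\cdot v$, gives $\varepsilon_s\varepsilon_v=\varepsilon_s$.
It remains to prove that $\varepsilon_1\varepsilon_v=\varepsilon_1\varepsilon_s\varepsilon_v$.

Take a reduced expression $v=s_r\dotsm s_1$; then $s_1=s$.
Put $v_i=s_i\dotsm s_1$, $t_i=v_{i-1}^{-1}v_i$ and
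\[
\delta_i(w)=E_{o_-\cdot v_i}(w\cdot\lambda_B)z_B^{-1}\qquad(0\le i\le r,\ w\in W_0).
\]
For fixed $i$ these are orthogonal idempotents with sum $1$, and $\delta_i(1)=\varepsilon_{v_i}$.
Lemma~\ref{lem:adjacent} says that
\[
\delta_{i-1}(w)+\delta_{i-1}(t_iw)=\delta_i(w)+\delta_i(t_iw).
\]
Hence $\delta_{i-1}(w)\delta_i(w')=0$ unless $w'\in\{w,t_iw\}$.

Suppose that $\delta_0(w_0)\delta_1(w_1)\dotsm\delta_r(w_r)\ne0$, where $w_0=w_r=1$.
Put $y_i=v_iw_i$.
For each $i$, either $w_i=w_{i-1}$ and $y_i=s_iy_{i-1}$, or $w_i=t_iw_{i-1}$ and $y_i=y_{i-1}$.
Since $y_0=1$ and $y_r=v$ has length $r$, the first case always occurs.
So all $w_i$ are $1$.
Inserting the decompositions $1=\sum_w\delta_i(w)$, we conclude that $\varepsilon_1\varepsilon_v$ and $\varepsilon_1\varepsilon_s\varepsilon_v$ are both equal to $\delta_0(1)\delta_1(1)\dotsm\delta_r(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
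We work in $\cH[z_B^{-1}]$.
Put $s=s_\alpha$, $Q=P_\alpha$ and $v=w_Gw_P$.
The only simple reflection which shortens $v$ on the right is $s$.
By Lemma~\ref{lem:gallery},
\begin{equation}\label{eq:two}
\varepsilon_1\varepsilon_s\varepsilon_1=\varepsilon_1\varepsilon_v\varepsilon_1.
\end{equation}

Since $o_{+,Q}=o_{-,Q}\cdot s$, Lemma~\ref{lem:trans} gives $\varepsilon_1=\rho_Q(e_B^Q)$ and $\varepsilon_s=\rho_Q(f_B^Q)$.
By Lemma~\ref{lem:rankone} for the Levi part of $Q$, the left hand side of \eqref{eq:two} is
\[
\rho_Q(e_B^Qf_B^Qe_B^Q)=\rho_Q(\rho_B^Q(x_\alpha^B))=\rho_B(x_\alpha^B).
\]

Since $o_{-,P}=o_{+,P}\cdot w_P$ and $o_+\cdot w_P=o_-\cdot v$, Lemma~\ref{lem:trans} also gives $\varepsilon_1=\rho_P(e_B^P)$ and $\varepsilon_v=\rho'_P(e_B^P)$.
By \eqref{eq:intertwine} and Lemma~\ref{lem:adjoints}~(1), the right hand side of \eqref{eq:two} is
\begin{align*}
\rho_P(e_B^P)\,e_Pf_P\,\rho'_P(e_B^P)\,f_Pe_P\,\rho_P(e_B^P)&=\rho_P(e_B^P)\,e_Pf_Pe_P\,\rho_P(e_B^P)\\
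&=\rho_P(\theta_Pe_B^P)=\rho_B(\cS_B^P(\theta_P)).
\end{align*}
As $\rho_B$ is injective, $\cS_B^P(\theta_P)=x_\alpha^B=\cS_B^P(x_\alpha^P)$.
The injectivity of $\cS_B^P$ finishes the proof.
\end{proof}

\section{Adjoint functors}\label{sec:adjoint}
\subsection{Cubes}
For $D\subset\Delta\setminus\Delta_P$, let $\Cub(\cH_P,D)$ be the abelian category of cubes over $\cH_P$ indexed by $D$, as defined in the introduction.
For $J\subset D$, we write $u_J$ and $v_J$ for the composites of the $u_\alpha$ and of the $v_\alpha$ with $\alpha\in J$.

For $K\subset D$, define a cube $U^K$ by
\[
U^K_J=x_{J\setminus K}\cH_P\subset\cH_P.
\]
The maps $u_\alpha$ are the inclusions, and $v_\alpha$ is multiplication by $x_\alpha$.

\begin{lem}\label{lem:projective}
The cubes $U^K$ form a family of projective generators of $\Cub(\cH_P,D)$, and $\Hom(U^K,M)\simeq M_K$.
If $M$ is a projective cube, then all $u_\alpha$ are injective.
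When $M_J$ is identified with its image in $M_\emptyset$, we have
\begin{equation}\label{eq:projective}
M_J=\{m\in M_\emptyset\mid mx_{D\setminus J}\in M_D\},
\end{equation}
and $v_\alpha$ is multiplication by $x_\alpha$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:x}~(3), $U^K_J$ is free on $x_{J\setminus K}=u_{K\setminus J}v_{J\setminus K}(1)$, where $1\in U^K_K$.
Given $m\in M_K$, the maps $x_{J\setminus K}h\mapsto u_{K\setminus J}v_{J\setminus K}(m)h$ commute with all $u_\alpha$ and $v_\alpha$ by the defining relations of a cube.
They form the unique morphism $U^K\to M$ sending $1\in U^K_K$ to $m$.
This proves the first assertion.

The remaining assertions pass to direct sums and direct summands, so we may take $M=U^K$.
Only \eqref{eq:projective} needs proof.
Cancelling $x_{D\setminus(J\cup K)}$, we see that $mx_{D\setminus J}\in x_{D\setminus K}\cH_P$ is equivalent to $mx_{K\setminus J}\in x_{J\setminus K}\cH_P$.
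By Lemma~\ref{lem:x}~(3), this is equivalent to $m\in x_{J\setminus K}\cH_P$.
\end{proof}

\subsection{The equivalence}
Fix $P$, and put $D=\Delta\setminus\Delta_P$ and $\tH=\cH[z_P^{-1}]$.
For $J\subset D$, define an $(\tH,\cH_P)$-bimodule by
\[
\cL_J=\{X\in\tH e_P\mid X\rho_P(x_{D\setminus J})\in\tH f_Pe_P\}.
\]
With the inclusions as $u_\alpha$ and multiplication by $x_\alpha$ as $v_\alpha$, these form a cube.
Define
\[
\Phi_P(\pi)=(\pi\otimes_{\tH}\cL_J)_{J\subset D}.
\]
For $R\supset P$, let $\Phi_P^R$ be the same functor for the Levi part of $R$.

\begin{thm}\label{thm:main}
The functor $\Phi_P$ is an equivalence from the category of $\cH[z_P^{-1}]$-modules to $\Cub(\cH_P,\Delta\setminus\Delta_P)$.
Let $\pi$ be an $\cH[z_P^{-1}]$-module and $R\supset P$.
\begin{enumerate}
\item The action of $y\in\cZ$ on $\pi$ corresponds to the action of $\cS_P(y)$ on every vertex of $\Phi_P(\pi)$.
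\item The element $z_P^R$ is invertible on $L_R(\pi)$ and $R_R(\pi)$, and there are natural isomorphisms of cubes
\begin{align*}
\Phi_P^R(L_R(\pi))&\simeq(\Phi_P(\pi)_J)_{J\subset\Delta_R\setminus\Delta_P},\\
\Phi_P^R(R_R(\pi))&\simeq(\Phi_P(\pi)_{J\cup(\Delta\setminus\Delta_R)})_{J\subset\Delta_R\setminus\Delta_P}.
\end{align*}
\item Let $\sigma$ be an $\cH_R[(z_P^R)^{-1}]$-module and $N=\Phi_P^R(\sigma)$.
Then $z_P$ is invertible on $I_R(\sigma)$, and $\Phi_P(I_R(\sigma))$ is naturally isomorphic to the cube $(N_{J\cap\Delta_R})_{J\subset D}$ in which $u_\alpha=\id$ and $v_\alpha=x_\alpha$ for $\alpha\notin\Delta_R$.
\end{enumerate}
\end{thm}

We first construct an equivalence which depends on an ordering of $D$, and then identify it with $\Phi_P$.

\begin{lem}\label{lem:Psi}
Each total ordering of $D$ gives an equivalence $\Psi$ from the category of $\tH$-modules to $\Cub(\cH_P,D)$ with the following properties.
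\begin{enumerate}
\item[(a)] An element $y\in\cZ$ acts on the vertices through $\cS_P(y)$.
\item[(b)] Functorially in $\pi$, we have $\Psi(\pi)_\emptyset=\pi e_P$ and $\Psi(\pi)_D=\pi f_P$ as $\cH_P$-modules, and $u_D$ is $m\mapsto me_P$.
\end{enumerate}
\end{lem}
\begin{proof}
There is nothing to prove if $D$ is empty.
Suppose that $D=\{\alpha\}$, and write $e=e_P$, $f=f_P$.
By Proposition~\ref{prop:full}, $e\tH\oplus f\tH$ is a finitely generated projective generator.
Hence $\pi\mapsto\pi e\oplus\pi f$ is an equivalence with the category of modules over
\[
\begin{pmatrix}e\tH e&e\tH f\\ f\tH e&f\tH f\end{pmatrix}.
\]
By Propositions~\ref{prop:corners} and \ref{prop:theta}, such a module is a pair of $\cH_P$-modules with two $\cH_P$-linear maps between them, the actions of $fe$ and $ef$, whose composites are $x_\alpha$.
So
\[
\Psi(\pi)_\emptyset=\pi e,\quad\Psi(\pi)_{\{\alpha\}}=\pi f,\quad u_\alpha(m)=me,\quad v_\alpha(m)=mf
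\]
defines an equivalence satisfying (b).
Property (a) is Lemma~\ref{lem:adjoints}~(1).

In general we use induction on $\#D$.
Let $\alpha$ be the first element of $D$ and put $Q=P^\alpha$.
The case just treated identifies $\cH[z_Q^{-1}]$-modules with pairs of $\cH_Q$-modules joined by maps $u_\alpha,v_\alpha$ with composites $x_\alpha^Q$.
By (a) and \eqref{eq:zP}, $z_P$ is invertible on a module if and only if $z_P^Q$ is invertible on both members of the pair.
Apply to both members, and to the two maps, the equivalence $\Psi^Q$ given by the inductive hypothesis for the Levi part of $Q$.
Under $\Psi^Q$ the element $x_\alpha^Q$ acts as $\cS_P^Q(x_\alpha^Q)=x_\alpha^P$, by Lemma~\ref{lem:x}~(1).
A pair of cubes indexed by $D\setminus\{\alpha\}$, joined by two morphisms with composites $x_\alpha^P$, is the same as a cube indexed by $D$.
This defines the equivalence $\Psi$.

Property (a) follows from the transitivity of $\cS$.
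The two extreme vertices are $\pi\rho_Q(e_P^Q)=\pi e_P$ and $\pi\rho'_Q(f_P^Q)=\pi f_P$, with the required $\cH_P$-actions, by Lemma~\ref{lem:trans}.
Applying $u_\alpha$ first, we find $u_D(m)=me_Q\rho_Q(e_P^Q)=me_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi$ be given by any ordering of $D$.
An equivalence preserves direct sums and cokernels, so $\Psi(\pi)\simeq\pi\otimes_{\tH}\Psi(\tH)$ naturally.
The cube $\Psi(\tH)$ is projective.
By (b), its vertex at $\emptyset$ is the bimodule $\tH e_P$, and the image of $u_D$ is $\tH f_Pe_P$.
Lemma~\ref{lem:projective} now identifies $\Psi(\tH)$ with $(\cL_J)_J$, compatibly with the left action of $\tH$.
Thus $\Psi\simeq\Phi_P$ \emph{for every ordering}.
In particular, $\Phi_P$ is an equivalence and (1) holds.

For (2), choose an ordering in which the elements of $\Delta\setminus\Delta_R$ come first.
By construction, $\Psi$ is then obtained by applying the equivalence of Lemma~\ref{lem:Psi} for $R$, and afterwards the equivalence for $P$ in the Levi part of $R$ to each vertex.
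By (b) and Lemma~\ref{lem:adjoints}~(2), the extreme vertices of the first step are $\pi e_R=L_R(\pi)$ and $\pi f_R=R_R(\pi)$.
This gives (2).

The first assertion of (3) follows from Lemma~\ref{lem:adjoints}~(3) and \eqref{eq:zP}.
Let $\widehat N$ be the cube described in (3).
For any cube $M$, a morphism $g$ from the face $(M_J)_{J\subset\Delta_R\setminus\Delta_P}$ to $N$ extends uniquely to a morphism $M\to\widehat N$, namely by $g_J=g_{J\cap\Delta_R}\circ u_{J\setminus\Delta_R}$.
So $N\mapsto\widehat N$ is right adjoint to the restriction to this face.
As $I_R$ is right adjoint to $L_R$, (3) follows from (2).
\end{proof}

\begin{cor}\label{cor:Morita}
\begin{enumerate}
\item The algebra $\cH[z_P^{-1}]$ is Morita equivalent to the algebra of matrices $(h_{K,J})_{K,J\subset D}$ with $h_{K,J}\in x_{J\setminus K}\cH_P$.
\item For an $\cH[z_P^{-1}]$-module $\pi$, the natural map $R_P(\pi)\to L_P(\pi)$, $m\mapsto me_P$, has a natural companion $L_P(\pi)\to R_P(\pi)$ such that both composites are multiplication by $x_D$.
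In particular, its kernel and cokernel are killed by $x_D$.
\end{enumerate}
\end{cor}
\begin{proof}
The algebra in (1) is the endomorphism algebra of $\bigoplus_KU^K$, since $\Hom(U^J,U^K)=x_{J\setminus K}\cH_P$ acts by left multiplication.
The maps in (2) are $u_D$ and $v_D$.
\end{proof}

The element $\epsilon=(\#Z_\kappa)^{-1}\sum_{t\in Z_\kappa}T_t$ is a central idempotent, and $\cH\epsilon$ is the Iwahori--Hecke algebra.

\begin{cor}\label{cor:Iwahori}
Let $G$ be split, semisimple and simply connected.
The category of $\cH\epsilon[z_B^{-1}]$-modules is equivalent to the category of families of $C$-modules $(M_J)_{J\subset\Delta}$ with maps $u_\alpha\colon M_{J\cup\{\alpha\}}\to M_J$ and $v_\alpha\colon M_J\to M_{J\cup\{\alpha\}}$, such that maps with different indices commute and every $1-u_\alpha v_\alpha$ is invertible.
In particular, it depends only on $C$ and $\#\Delta$.
\end{cor}
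\begin{proof}
By Theorem~\ref{thm:main}~(1), these modules correspond to cubes whose vertices are modules over $\cH_B\epsilon=C[\Lambda]$.
The simple coroots form a basis of $\Lambda$, so $C[\Lambda]$ is the Laurent polynomial ring in the $\tau_\alpha\epsilon$.
The action of $\tau_\alpha$ is forced to be $1-u_\alpha v_\alpha$ on $M_J$ and $1-v_\alpha u_\alpha$ on $M_{J\cup\{\alpha\}}$.
Conversely, for a family as in the statement, these operators are invertible and commute with one another and with all the maps.
\end{proof}

\subsection{Modules of finite length}
\emph{From now on, $C$ is a field of characteristic $p$.}
The algebra $\cH$ is finite over its center, which is finitely generated \cite{VigII}.
So for modules over $\cH$, $\cH_P$ or $\cH[z_P^{-1}]$, finite length is the same as finite dimension.
A finite-dimensional $\cH$-module is \emph{supersingular} if every $z_\cO$ with $\ell(\cO)>0$ acts nilpotently.

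\begin{lem}\label{lem:ss}
A finite-dimensional $\cH$-module is supersingular if and only if every $z_\alpha$, $\alpha\in\Delta$, acts nilpotently.
\end{lem}
\begin{proof}
The condition is clearly necessary.
Let $\ell(\cO)>0$.
Take a dominant $\mu\in\cO$ and $\alpha\in\Delta$ with $\langle\alpha,\nu(\mu)\rangle>0$, and take $N$ such that $N\nu(\mu)-2\nu(\lambda_\alpha)$ is dominant.
By Lemma~\ref{lem:length}~(1), $z_\cO^N$ is a sum of elements $E_o(\mu')$ with $\nu(\mu')=Nv(\nu(\mu))$ for some $v\in W_0$.
Such an element is a multiple of $E_o(n_v\cdot\lambda_\alpha)^2=E_o(n_v\cdot\lambda_\alpha)z_\alpha$.
Hence $z_\cO^N\in\cH z_\alpha$.
\end{proof}

Let $\cF_P$ be the category of finite-dimensional $\cH$-modules on which $z_\alpha$ is nilpotent for $\alpha\in\Delta_P$ and invertible for $\alpha\notin\Delta_P$.

\begin{thm}\label{thm:finite}
The category of $\cH$-modules of finite length is $\bigoplus_P\cF_P$.
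The functor
\[
\pi\mapsto(\Phi_P(\pi)_J)_{J\subset\Delta_P^\perp}
\]
is an equivalence from $\cF_P$ to the full subcategory of $\Cub(\cH_P,\Delta_P^\perp)$ of cubes with finite-dimensional supersingular vertices.

Let $\pi\in\cF_P$ correspond to $M$.
If $P\not\subset R$, then $L_R(\pi)=R_R(\pi)=0$.
If $P\subset R$, then under the same equivalence for the Levi part of $R$, the modules $L_R(\pi)$ and $R_R(\pi)$ correspond to
\[
(M_J)_{J\subset\Delta_P^\perp\cap\Delta_R}\quad\text{and}\quad(M_{J\cup(\Delta_P^\perp\setminus\Delta_R)})_{J\subset\Delta_P^\perp\cap\Delta_R}.
\]
\end{thm}
\begin{proof}
The decomposition is Fitting's lemma for the central elements $z_\alpha$.

By the construction in Lemma~\ref{lem:Psi}, each vertex of $\Phi_P(\pi)$ is isomorphic to a subspace of $\pi$.
Conversely, a cube with finite-dimensional vertices has finite length.
So $\Phi_P$ matches finite-dimensional modules with finite-dimensional cubes.
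For $\alpha\in\Delta_P$, the element $z_\alpha$ acts on the vertices as $z_\alpha^P$.
By Lemma~\ref{lem:ss} for $\cH_P$, the category $\cF_P$ corresponds to the cubes indexed by $\Delta\setminus\Delta_P$ with finite-dimensional supersingular vertices.

Let $\alpha\notin\Delta_P\cup\Delta_P^\perp$.
By Lemma~\ref{lem:x}~(2), $\tau_\alpha$ is nilpotent on such a cube.
Then $x_\alpha$ is invertible, so $u_\alpha$ is an isomorphism and $v_\alpha=x_\alpha u_\alpha^{-1}$.
Hence restriction to the face $\{J\subset\Delta_P^\perp\}$ is an equivalence on these cubes.

If $P\not\subset R$, then $z_R$ is nilpotent on $\pi$, and Lemma~\ref{lem:adjoints}~(2) gives the vanishing.
If $P\subset R$, apply Theorem~\ref{thm:main}~(2).
For $R_R$ we also use the isomorphisms $u_\alpha$ with $\alpha\notin\Delta_R\cup\Delta_P^\perp$ to remove these indices.
\end{proof}

\subsection{Simple modules}
We explain how the classification and \eqref{eq:Abe} are contained in the above.
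Let $\sigma$ be a simple supersingular $\cH_P$-module.
Recall that $\Delta(\sigma)$ is the union of $\Delta_P$ and the set of $\alpha\in\Delta_P^\perp$ such that $T_\mu^P$ acts trivially on $\sigma$ for all $\mu\in\Lambda_\alpha(1)$.
By Lemma~\ref{lem:x}~(2),
\begin{equation}\label{eq:Deltasigma}
\Delta(\sigma)\setminus\Delta_P=\{\alpha\in\Delta\setminus\Delta_P\mid\sigma x_\alpha=0\}.
\end{equation}

For $\Delta_P\subset\Delta_Q\subset\Delta(\sigma)$, let $\ext_Q(\sigma)$ be the extension of $\sigma$ to $\cH_Q$ \cite[Proposition~2.23, Remark~2.24]{Abe}.
It has the same underlying space as $\sigma$.
The element $T_w^{Q*}$ acts on it as $T_w^{P*}$ if $w\in W_P(1)$ is $P$-negative in the Levi part of $Q$, and $T^Q_{n_{s_\alpha}}$ acts as zero for $\alpha\in\Delta_Q\setminus\Delta_P$.
The module $I(P,\sigma,Q)$ is the quotient of $I_Q(\ext_Q(\sigma))$ by its submodules $I_{Q_1}(\ext_{Q_1}(\sigma))$ with $\Delta_Q\subsetneq\Delta_{Q_1}\subset\Delta(\sigma)$.

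\begin{cor}[\cite{AbeClass,Abe,HV}]\label{cor:simple}
The modules $I(P,\sigma,Q)$ are simple, every simple module is of this form for a triple which is unique up to isomorphism, and \eqref{eq:Abe} holds.
\end{cor}
\begin{proof}
Put $D=\Delta\setminus\Delta_P$.
For $K\subset\Delta(\sigma)\setminus\Delta_P$, let $N(\sigma,K)\in\Cub(\cH_P,D)$ have vertex $\sigma$ at the sets $J$ with $J\cap\Delta(\sigma)=K$, and zero elsewhere.
Its non-zero maps are $u_\alpha=\id$ and $v_\alpha=x_\alpha$ for $\alpha\notin\Delta(\sigma)$.
By \eqref{eq:Deltasigma} these are simple cubes, and they are pairwise non-isomorphic.

Conversely, let $M$ be a simple cube with finite-dimensional supersingular vertices.
Each $x_\alpha$ acts on $M$ invertibly or by zero.
In the first case $u_\alpha$ is an isomorphism.
In the second case the kernels of $u_\alpha$ form a subcube supported on $\{J\ni\alpha\}$, and the kernels of $v_\alpha$ form a subcube supported on $\{J\not\ni\alpha\}$.
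They are not both zero, so $M$ is supported on one of these two faces.
Hence $M$ is determined by a single vertex, which must be simple, and $M$ is some $N(\sigma,K)$.

We claim that
\begin{equation}\label{eq:simplecube}
\Phi_P(I(P,\sigma,Q))\simeq N(\sigma,\Delta(\sigma)\setminus\Delta_Q).
\end{equation}
The element $T^{Q*}_{\lambda_P^Q}$ is invertible on $\ext_Q(\sigma)$.
So $z_P^Q$ is invertible on it, $e_P^Q$ acts as the identity, and the vertex of $\Phi_P^Q(\ext_Q(\sigma))$ at $\emptyset$ is $\sigma$.
For $\alpha\in\Delta_Q\setminus\Delta_P$, the element $T^Q_{\lambda_\alpha}\in\cH_QT^Q_{n_{s_\alpha}}$ acts as zero.
Thus $f^Q_{Q\cap P^\alpha}$ acts as zero, and by Theorem~\ref{thm:main}~(2) all vertices containing $\alpha$ vanish.
By Theorem~\ref{thm:main}~(3), the cube of $I_Q(\ext_Q(\sigma))$ has vertex $\sigma$ if $J\cap\Delta_Q=\emptyset$, and zero otherwise.

The same description applies to each $Q_1$.
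Since $\sigma$ is simple, the subcube for $Q_1$ consists of the full vertices with $J\cap\Delta_{Q_1}=\emptyset$.
The vertices surviving in the quotient are those with $J\cap\Delta_Q=\emptyset$ and $J\supset\Delta(\sigma)\setminus\Delta_Q$.
This proves \eqref{eq:simplecube}, and the classification follows from Theorem~\ref{thm:finite}.

Finally, both adjoints vanish on $I(P,\sigma,Q)$ if $P\not\subset R$.
Let $P\subset R$.
The face $\{J\subset\Delta_R\}$ of the cube \eqref{eq:simplecube} is non-zero exactly when $\Delta(\sigma)\subset\Delta_Q\cup\Delta_R$.
The face $\{J\supset\Delta\setminus\Delta_R\}$ is non-zero exactly when $\Delta_Q\subset\Delta_R$.
In either case the face is the cube $N(\sigma,(\Delta(\sigma)\cap\Delta_R)\setminus\Delta_Q)$ for the Levi part of $R$, which corresponds to $I_R(P,\sigma,Q\cap R)$.
This is \eqref{eq:Abe}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AbeClass} N.~Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. \textbf{749} (2019); arXiv:1406.1003.
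\bibitem{Abe} N.~Abe, \emph{Parabolic inductions for pro-$p$-Iwahori Hecke algebras}, Adv. Math. \textbf{355} (2019); arXiv:1612.01312.
\bibitem{AbeExt} N.~Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, arXiv:1705.00728.
\bibitem{AbeComp} N.~Abe, \emph{A comparison between pro-$p$-Iwahori Hecke modules and mod $p$ representations}, Algebra Number Theory \textbf{13} (2019); arXiv:1807.03519.
\bibitem{AHHV} N.~Abe, G.~Henniart, F.~Herzig and M.-F.~Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. \textbf{30} (2017).
\bibitem{AS} K.~Ardakov and P.~Schneider, \emph{Stability in the category of smooth mod-$p$ representations of $\mathrm{SL}_2(\mathbb{Q}_p)$}, arXiv:2304.02585.
\bibitem{Dupre} N.~Dupr\'e, \emph{Pro-$p$ Iwahori-Hecke modules in semisimple rank one and singularity categories}, arXiv:2604.11235.
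\bibitem{GGM} A.~Galligo, M.~Granger and Ph.~Maisonobe, \emph{$\mathcal{D}$-modules et faisceaux pervers dont le support singulier est un croisement normal}, Ann. Inst. Fourier \textbf{35} (1985).
\bibitem{HV} G.~Henniart and M.-F.~Vign\'eras, \emph{Representations of a $p$-adic group in characteristic $p$}, arXiv:1712.08038.
\bibitem{Herzig} F.~Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$}, Invent. Math. \textbf{186} (2011).
\bibitem{Lusztig} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).
\bibitem{Ollivier} R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014); arXiv:1211.5366.
\bibitem{OS} R.~Ollivier and P.~Schneider, \emph{On the pro-$p$ Iwahori Hecke Ext-algebra of $\mathrm{SL}_2(\mathbb{Q}_p)$}, arXiv:2104.13422.
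\bibitem{VigI} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016).
\bibitem{VigII} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a reductive $p$-adic group, II}, M\"unster J. Math. \textbf{7} (2014), 363--379.
\bibitem{VigV} M.-F.~Vign\'eras, \emph{The pro-$p$ Iwahori Hecke algebra of a reductive $p$-adic group, V (parabolic induction)}, Pacific J. Math. \textbf{279} (2015).
\end{thebibliography}

\end{document}
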